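\documentclass[a4paper,oneside,11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{de}{Definition}[section]
\newtheorem{theo}[de]{Theorem}
\newtheorem{prop}[de]{Proposition}
\newtheorem{lemma}[de]{Lemma}
\newtheorem{cor}[de]{Corollary}

\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\len}{\operatorname{length}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}

\title{Central limit theorems for the topological entropy\\ of random surface diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider products of $n$ independent area-preserving $C^\infty$ diffeomorphisms of a closed surface, whose common law is compactly supported and is expanding on average in both time directions. We prove a law of large numbers and a central limit theorem for the topological entropy of the product, and we determine when the limiting variance vanishes. The same theorems hold for the logarithm of the length of the image of any smooth curve. The law may be finitely supported, and the diffeomorphisms may be isotopic to the identity. The proofs rest on a finite-time horseshoe theorem, which we use to bound a Gromov product on the group of diffeomorphisms.
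\end{abstract}

\tableofcontents

\section*{Introduction}

Limit theorems for random products come in two versions. One describes how the product stretches a given object, and the other describes the dynamics obtained by iterating the product itself. For matrices, these concern respectively the norm of a vector and the spectral radius. The law of large numbers for the norm of a vector goes back to Furstenberg \cite{Fur63}. The central limit theorem was proved by Le Page \cite{LP82}, and under a second moment condition by Benoist--Quint \cite{BQ16}.

Both versions are known for mapping classes of surfaces. Karlsson \cite{Kar14} obtained the growth rate of the geodesic length of a simple closed curve, Masai \cite{Mas18} interpreted this rate as an entropy, and Horbez \cite{Hor18} showed that the fluctuations are Gaussian. For the logarithm of the stretch factor, which is the least topological entropy in the isotopy class, the law of large numbers is due to Dahmani--Horbez \cite{DH18} and the central limit theorem to Choi \cite{Cho23}. For automorphisms of compact complex surfaces, the entropy is read off from cohomology, which brings the question back to matrices (see \cite{CD23}).

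A smooth diffeomorphism has no such finite-dimensional description. Its entropy depends on all the folds that it creates, and is neither subadditive nor superadditive under composition. Kifer--Yomdin \cite{KY88} related the growth of volumes under a random sequence of maps to the entropy of that sequence, but this is not the entropy of any single product. Dolgopyat--Fayad--Okunev \cite{DFO26} recently studied the iterates of a single random product of $n$ surface diffeomorphisms, and proved mixing estimates that remain valid for a number of iterates exponential in $n$. As far as we know, no law of large numbers was available for the topological entropy of such a product. In this paper we prove one, together with a central limit theorem.

\paragraph*{Central limit theorem for the entropy.}
Let $S$ be a closed, connected, oriented Riemannian surface of area one, and let $G$ be the group of $C^\infty$ diffeomorphisms of $S$ that preserve its area form, with the $C^\infty$ topology. Let $\mu$ be a probability measure on $G$ with compact support $\cF$. Let $f_1,f_2,\dots$ be independent with law $\mu$, and let $g_n:=f_n\circ\dots\circ f_1$. The measure $\mu$ is \emph{expanding on average} if there exists $n\ge1$ such that
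$$\inf_{v\in T^1S}\EE\log|Dg_n v|>0.$$
It is expanding on average \emph{in both directions} if the law of $f_1^{-1}$ also has this property. This two-sided hypothesis is also used in \cite{BZ26}. For symmetric measures it reduces to the one-sided one.

\begin{theo}\label{main}
Let $\mu$ be a compactly supported probability measure on $G$ which is expanding on average in both directions. Then there exist $h>0$ and $V\ge0$ such that $\EE\,\htop(g_n)=nh+O(1)$, such that $\frac1n\htop(g_n)\to h$ almost surely, and such that
$$\frac{\htop(g_n)-nh}{\sqrt n}$$
converges in law to the centered Gaussian law of variance $V$.

One has $V=0$ if and only if, for every $n$, all products of $n$ elements of $\cF$ have the same topological entropy. In particular $V>0$ if $\mu$ is symmetric, or if some element of $\cF$ has zero entropy.
\end{theo}

The hypothesis holds for $C^1$-small conservative perturbations of finite subsets of $SL(2,\mathbb Z)$ that generate a group which is not virtually solvable (see \cite[Section 1.2]{DD24}). Potrie \cite{Pot22} gave symmetric examples supported on eight diffeomorphisms of the torus, arbitrarily close to the identity. The hypothesis also holds for Pierrehumbert's model of fluid mixing by sine shears with uniform random phases (see \cite{BCZG23}): along any orbit the derivatives are then independent matrices, to which Furstenberg's theorem applies. In the last two examples, all products are isotopic to the identity. Some hypothesis is needed: if $\mu$ is uniform on $\{f,f^{-1}\}$ and $\htop(f)>0$, then the limit law of $\htop(g_n)/\sqrt n$ is that of the absolute value of a Gaussian variable.

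\paragraph*{Central limit theorem for lengths of curves.}
The next result is about the actual image of a curve, which is not pulled tight.

\begin{theo}\label{curves}
Let $\mu$ be as in Theorem \ref{main}. There exists $c>0$ such that for every nonconstant smooth curve $\gamma:[0,1]\to S$, there exists $C_\gamma>0$ with
$$\PP\big[\,|\log\len(g_n\circ\gamma)-\htop(g_n)|\ge t\,\big]\le C_\gamma e^{-c\sqrt t}$$
for all $n\ge1$ and $t\ge0$. Moreover, $\log\len(g_n\circ\gamma)$ satisfies the law of large numbers and the central limit theorem, with the same $h$ and $V$ as $\htop(g_n)$.
\end{theo}

Gaussian fluctuations are classical for the stretching of a single tangent vector (see \cite{CFKL95} for random flows). The length of a curve is an integral of such stretching factors, which may be dominated by exponentially rare points, so Theorem \ref{curves} is of a different nature.

\paragraph*{Strategy of proofs.}
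Benoist--Quint \cite{BQ16} and Horbez \cite{Hor18} center a cocycle by averaging a Gromov product, and then apply Gordin's martingale method \cite{Gor69}. Mathieu--Sisto \cite{MS20} showed that moment bounds on the Gromov product alone imply a central limit theorem. We use the following version of these ideas, in which $g_{a,b}:=f_b\circ\dots\circ f_{a+1}$.

\begin{theo}\label{criterion}
Let $y:G\to\mathbb R$ be a Borel function. Assume that
\begin{itemize}
\item \textbf{(H1)} the differences $y(fg)-y(g)$, with $f\in\cF$ and $g\in G$, are bounded, and
\item \textbf{(H2)} the variables $y(g_a)+y(g_{a,n})-y(g_n)$, with $0\le a\le n$, are bounded in $L^4$.
\end{itemize}
Then there exist $h\in\mathbb R$ and a stationary ergodic sequence $(D_k)$ of martingale differences such that the variables $y(g_n)-nh-(D_1+\dots+D_n)$ are bounded in $L^4$.
\end{theo}

We apply this to $y=\log Y$, where $Y(g)$ counts the $C^r$-small pieces into which the image under $g$ of a $C^r$-small curve has to be cut, as in Yomdin's work \cite{Yom87}. The function $y$ is subadditive, and bounds the entropy from above. For a lower bound we introduce a second quantity $X_t(g)$, which counts the strips of a topological horseshoe at scale $e^{-t}$. It is supermultiplicative with high probability, provided the factors are separated by about $t$ random letters; this is where we use the mixing theorems of DeWitt--Dolgopyat \cite{DD24,DD25}.

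The main point is that with high probability, $X_t(g_n)\ge e^{-Ct}Y(g_n)$, where $C$ does not depend on $n$. This is a finite-time form of Katok's horseshoe theorem \cite{Kat80}. The usual form of that theorem corresponds to an error $e^{o(n)}$, which is too large for a central limit theorem. (For a single diffeomorphism, an effective version is due to Fayad--Zhang \cite{FZ17}, and the strong positive recurrence of Buzzi--Crovisier--Sarig \cite{BCS25} expresses a related gap in entropy.) To remove the dependence on $n$, we choose a subword that maximizes $y$ minus a linear function of its length. For this subword, the parts of a curve that become very short at some time contribute little to the final length. The other parts are hyperbolic, by an observation that we borrow from Burguet's geometric times \cite{Bur24}, and they yield a horseshoe. Finally, the maximizing subword must be almost the whole word, since its horseshoe could otherwise be extended.

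\paragraph*{Structure of the paper.}
Theorem \ref{criterion} is proved in Section \ref{sec-clt}. Section \ref{sec-back} collects the results that we quote and defines $Y$. Section \ref{sec-horse} is deterministic, and builds horseshoes for finite words. The deviation estimates are established in Section \ref{sec-dev}, and Theorems \ref{main} and \ref{curves} are deduced in Section \ref{sec-end}.

\section{A central limit theorem from bounds on a Gromov product}\label{sec-clt}

\subsection{Notation}

We extend $(f_k)$ to an independent sequence indexed by $\mathbb Z$. We denote by $T$ the shift, so that $f_k\circ T=f_{k+1}$, and by $\cA_k$ the $\sigma$-algebra generated by the $f_j$ with $j\le k$. We write $y_{a,b}:=y(g_{a,b})$. A \emph{word} is a finite sequence $(f_1,\dots,f_n)$ of elements of $\cF$, and we use the same notation $g_k$, $g_{a,b}$, $y_{a,b}$ for nonrandom words.

The letters $C$ and $c$ denote positive constants that may change from line to line. They depend only on $S$, on $\mu$ and on the constants fixed earlier. The same holds for the constants implicit in $O(\cdot)$, and for the threshold implicit in ``for large $t$''.

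\subsection{Centering}

\begin{proof}[Proof of Theorem \ref{criterion}]
By \textbf{(H1)}, the variables $Z_M:=\frac1M\sum_{a=1}^M(y_{-a,1}-y_{-a,0})$ are uniformly bounded. Let $Z$ be a weak limit in $L^4$ of a subsequence. It is $\cA_1$-measurable. Set $h:=\EE Z$ and $S_n:=\sum_{k=0}^{n-1}Z\circ T^k$. For fixed $k\ge0$, Hypothesis \textbf{(H1)} gives
$$Z_M\circ T^k=\frac1M\sum_{a=1}^M(y_{-a,k+1}-y_{-a,k})+O(k/M).$$
Summing over $k<n$, we see that $R_n:=y_{0,n}-S_n$ is a weak limit of the averages
$$\frac1M\sum_{a=1}^M(y_{-a,0}+y_{0,n}-y_{-a,n}).$$
By \textbf{(H2)}, the sequence $(R_n)$ is bounded in $L^4$.

Since $y_{0,n}$ is independent of $\cA_0$, the variables
$$\psi_n:=\EE[S_n-nh\,|\,\cA_0]=\EE R_n-\EE[R_n\,|\,\cA_0]$$
are also bounded in $L^4$. They satisfy $\psi_{n+1}=\EE[Z-h+\psi_n\circ T\,|\,\cA_0]$. A weak limit $\psi$ of their Ces\`aro averages therefore satisfies $\psi=\EE[Z-h+\psi\circ T\,|\,\cA_0]$. Hence $D_1:=Z-h+\psi\circ T-\psi$ is $\cA_1$-measurable, and $\EE[D_1|\cA_0]=0$. With $D_k:=D_1\circ T^{k-1}$, we get
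$$y_{0,n}-nh-(D_1+\dots+D_n)=R_n+\psi-\psi\circ T^n.\qedhere$$
\end{proof}

\begin{cor}\label{cor-clt}
In the situation of Theorem \ref{criterion}, let $V:=\EE D_1^2$, and let $(Q_n)$ be random variables such that $Q_n-y(g_n)$ is bounded in $L^4$. Then $\EE Q_n=nh+O(1)$, almost surely $Q_n/n\to h$, and $(Q_n-nh)/\sqrt n$ converges in law to the centered Gaussian law of variance $V$. If $V=0$, then $Q_n-nh$ is bounded in $L^4$.
\end{cor}

\begin{proof}
A sequence bounded in $L^4$ is almost surely $o(\sqrt n)$, by the Borel--Cantelli lemma. It remains to apply the ergodic theorem, and the central limit theorem for square-integrable stationary ergodic martingale differences \cite{Bil61}.
\end{proof}

\section{Background on surface diffeomorphisms}\label{sec-back}

From now on, $\mu$ is as in Theorem \ref{main}. We embed $S$ isometrically in a Euclidean space, in which we measure distances between points and between unit vectors. The angle $\angle(v,w)\in[0,\pi/2]$ is the angle between the lines spanned by $v$ and $w$. We fix $\Lambda\ge e$ such that $\|Df^{\pm1}\|\le\Lambda$ for all $f\in\cF$.

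\subsection{Entropy, expansion and mixing}

For $g\in G$, let $A(g):=\int_S\|D_xg\|\,d\vol(x)$. Kozlovski \cite{Koz98} proved that the entropy of a $C^\infty$ map of a closed manifold is the exponential growth rate of the integral of the norm of the maps induced by its iterates on the exterior algebra. For $g\in G$, this reads
\begin{equation}\label{koz}
\htop(g)=\lim_{j\to+\infty}\frac1j\log A(g^j).
\end{equation}

\begin{lemma}\label{expansion}
There exist $\chi\in(0,1]$ and $s>0$ such that for all $v\in T^1S$, $n\ge0$ and $a\in\mathbb R$, one has
$$\EE\log|Dg_nv|\ge\chi n-C\quad\text{and}\quad\PP\big[|Dg_nv|\le e^{\chi n-a}\big]\le Ce^{-s(\chi n+a)}.$$
The same holds with $g_n^{-1}$ in place of $g_n$.
\end{lemma}

\begin{proof}
For some $n_0$, the variable $\log|Dg_{n_0}v|$ is bounded and has positive mean, uniformly in $v$. By a Taylor expansion, $\sup_v\EE|Dg_{n_0}v|^{-s}<1$ for small $s>0$. Independence then gives $\EE|Dg_nv|^{-s}\le Ce^{-2s\chi n}$ for some $\chi>0$, and we conclude with the inequalities of Jensen and Markov. The argument for $g_n^{-1}$ is the same.
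\end{proof}

\begin{theo}[DeWitt--Dolgopyat]\label{dd}\leavevmode
\begin{enumerate}
\item \cite[Theorem 1.1]{DD24} Assume that the uniform measure on a finite tuple of elements of $G$ is expanding on average. Then for almost every sample path $(g_n)$ of the associated walk and all H\"older functions $\varphi,\psi$, one has $\int\varphi\cdot(\psi\circ g_n)\to\int\varphi\int\psi$.
\item \cite[Theorem 1.1]{DD25} Let $\mu'$ be a compactly supported probability measure on the group of volume-preserving $C^\infty$ diffeomorphisms of a closed Riemannian manifold. Assume that for some $n$, the integral $\int\log|(Dg^*)^{-1}\xi|\,d\mu'^{*n}(g)$ has a positive lower bound over all unit covectors $\xi$. Then for all small $s'>0$, the operator $\Phi\mapsto\int\Phi\circ f\,d\mu'(f)$ has essential spectral radius less than $1$ on the Sobolev space $H^{s'}$.
\end{enumerate}
\end{theo}

We need the following consequence, where $\|\cdot\|_{\mathrm{Lip}}$ is the sum of the supremum norm and the Lipschitz constant. For a finite tuple, it is contained in the quantitative statement of \cite[Theorem 1.1]{DD24}, apart from the form of the estimate.

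\begin{cor}\label{mixing}
For all Lipschitz functions $\varphi,\psi:S\to\mathbb R$, one has
$$\EE\left|\int\varphi\cdot(\psi\circ g_n)-\int\varphi\int\psi\right|\le Ce^{-cn}\|\varphi\|_{\mathrm{Lip}}\|\psi\|_{\mathrm{Lip}}.$$
\end{cor}

\begin{proof}
Let $\mathcal G\Phi:=\int\Phi\circ(f\times f)\,d\mu(f)$, for functions $\Phi$ on $S\times S$. The area form identifies the actions of $G$ on vectors and on covectors of $S$, and a unit covector of $S\times S$ has a component of norm at least $1/\sqrt2$. By Lemma \ref{expansion}, the second part of Theorem \ref{dd} thus applies to $\mathcal G$, with some $s'\le1$.

Let $\Phi\in H^{s'}$ have zero mean and satisfy $\mathcal G\Phi=\zeta\Phi$ with $|\zeta|\ge1$. We claim that $\Phi=0$. Otherwise, since $\mathcal G$ is an average of unitary operators of $L^2$, we have $|\zeta|=1$ and $\Phi\circ(f\times f)=\zeta\Phi$ for almost every $f$, hence for all $f\in\cF$. Expansion on average is a weak-$*$ open condition on measures on $\cF$, so it holds for the uniform measure on some finite tuple of elements of $\cF$. Take a sample path $(g_n)$ as in the first part of Theorem \ref{dd}. The convergence stated there passes to tensor products, and then by density to $L^2(S\times S)$. This gives $\zeta^n\|\Phi\|_2^2\to0$, a contradiction.

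Hence $\mathcal G$ has spectral radius less than $1$ on the functions of zero mean in $H^{s'}$. We may assume that $\int\psi=0$. Then
$$\EE\Big(\int\varphi\cdot(\psi\circ g_n)\Big)^2=\langle\mathcal G^n(\psi\otimes\psi),\varphi\otimes\varphi\rangle\le Ce^{-cn}\|\psi\|^2_{\mathrm{Lip}}\|\varphi\|^2_{\mathrm{Lip}}.\qedhere$$
\end{proof}

\subsection{The complexity of a diffeomorphism}

Let $\delta:=\chi/8$, and fix $r\ge2$ with $2\log\Lambda\le(r-1)\delta$. Taylor's formula and the equivalence of norms on polynomials of bounded degree give $K_r\ge1$ such that every smooth curve $\sigma$ defined on $[0,1]$ satisfies
\begin{equation}\label{landau}
\max_{1\le i\le r}\|\sigma^{(i)}\|_\infty\le K_r\big(\len(\sigma)+\|\sigma^{(r)}\|_\infty\big).
\end{equation}
Fix $N$ so large that $Q:=\lceil(2K_r\Lambda^N)^{1/r}\rceil$ satisfies $2Q\le e^{\delta N}$. A \emph{piece} is a smooth curve $\sigma:J\to S$, defined on a compact interval, such that
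$$|J|^i\,\|\sigma^{(i)}\|_\infty\le\eps_0\qquad(1\le i\le r),$$
where $\eps_0\in(0,1]$ is fixed in the next proof. Restrictions and affine reparameterizations of pieces are pieces. The following lemma is an elementary case of Yomdin's method \cite{Yom87}.

\begin{lemma}\label{yomdin}
Let $(f_1,\dots,f_n)$ be a word, let $\sigma:[0,1]\to S$ be a piece, and let $L_j:=\len(g_j\sigma)$. For every $k\le n$, the curve $g_k\sigma$ can be cut into at most
\begin{equation}\label{renewal}
C\sum_{j=0}^ke^{\delta(k-j)}(1+L_j)
\end{equation}
pieces. For the multiples $k$ of $N$, the corresponding subdivisions $\cP_k$ of $[0,1]$ can be chosen so that $\cP_0=\{[0,1]\}$, and every interval of $\cP_{k+N}$ is contained in an interval of $\cP_k$ that is at least twice as long.
\end{lemma}

\begin{proof}
Let $F$ be a product of $N$ elements of $\cF$, and let $\tau:[0,1]\to S$ be a piece. Extend $F$ to a neighborhood of $S$ by precomposing it with the nearest point projection. The chain rule gives $\|(F\tau)^{(r)}\|_\infty\le\Lambda^N\eps_0+C\eps_0^2$, and we choose $\eps_0$ so that this is at most $2\Lambda^N\eps_0$. Cut $[0,1]$ into $Q\ge2$ equal parts. On a part $J$, reparameterized by $[0,1]$, the $r$-th derivative of $F\tau$ is at most $\eps_0/K_r$. By \eqref{landau}, cutting $J$ into $\lceil1+K_r\len(F\tau|_J)/\eps_0\rceil$ equal parts produces pieces. So $F\tau$ is cut into at most $e^{\delta N}+C\len(F\tau)$ pieces.

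Inductively, we obtain subdivisions with $\#\cP_{k+N}\le e^{\delta N}\#\cP_k+CL_{k+N}$, which gives \eqref{renewal} for multiples of $N$. The image of a piece under fewer than $N$ letters can be cut into a bounded number of pieces, and the general case follows.
\end{proof}

For $g\in G$, let $Y(g)$ be the least integer such that the image under $g$ of every piece can be cut into at most $Y(g)$ pieces, and let $y:=\log Y$. We also write $Y_{a,b}:=Y(g_{a,b})$. The function $y$ is nonnegative, lower semicontinuous, and bounded on $C^r$-bounded sets, and
$$y(g'g)\le y(g')+y(g).$$
Consequently, multiplying $g$ on either side by an element of $\cF$ changes $y(g)$ by a bounded amount. In particular \textbf{(H1)} holds. Every piece $\sigma$ satisfies $\len(g\sigma)\le Y(g)$. Integrating over coordinate lines in finitely many charts, and then using \eqref{koz}, we get
\begin{equation}\label{upper}
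A(g)\le CY(g)\quad\text{and}\quad\htop(g)\le y(g).
\end{equation}
By Kingman's theorem \cite{Kin68}, both $y_{0,k}/k$ and $y_{-k,0}/k$ converge almost surely to $h:=\lim\frac1k\EE y_{0,k}$. By \eqref{upper}, Jensen's inequality and Lemma \ref{expansion}, we have $h\ge\chi$.

We now fix
$$\lambda:=\min\Big(\frac\chi2,\frac{\log2}{3N}\Big),\qquad\eps:=\frac\lambda6,\qquad\kappa:=10^{-3},\qquad\eta:=\frac{\kappa\eps\chi}{12\log\Lambda}\le\frac\chi8.$$

\begin{lemma}\label{upperdev}
For every $m\ge0$, with probability at least $1-Ce^{-cm}$, one has $\max(y_{0,k},y_{-k,0})\le(h+\eta)k+m$ for all $k\ge0$.
\end{lemma}

\begin{proof}
Choose $M$ with $\EE y_{0,M}\le(h+\eta/2)M$. Up to a constant, each of $y_{0,k}$ and $y_{-k,0}$ is at most a sum of $\lfloor k/M\rfloor$ independent copies of the bounded variable $y_{0,M}$. By Hoeffding's inequality, the estimate fails for a given $k$ with probability at most $Ce^{-c(k+m)}$. We sum over $k$.
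\end{proof}

\section{Horseshoes for finite words}\label{sec-horse}

In the rest of the paper, $t$ is a large parameter and $\rho:=e^{-t}$.

\subsection{Tubes and crossing numbers}

Our horseshoes are defined by stretching along paths, in the spirit of \cite{PZ04}. The \emph{tube} of a unit vector $u=(x,e)\in T^1S$ is
$$\{z\in S:\ |\langle z-x,e\rangle|\le\rho,\ \operatorname{dist}(z,x+\mathbb Re)\le\rho^{3/2}\}.$$
A continuous path \emph{crosses} $u$ if it lies in this tube, and $\langle\,\cdot-x,e\rangle$ takes the values $-\rho$ and $\rho$ at its two endpoints. Let $I_t(g;u,u')$ be the largest integer $I$ such that every path crossing $u$ has $I$ subpaths, defined on intervals with disjoint interiors, whose images under $g$ cross $u'$. This is an upper semicontinuous function of $g$, and
\begin{equation}\label{super}
I_t(g'g;u,u'')\ge I_t(g;u,u')\,I_t(g';u',u'').
\end{equation}
For $|\zeta|\le\rho^{3/2}/2$, the path $\xi\mapsto\exp_x(\xi e+\zeta e^\perp)$, $|\xi|\le2\rho$, has a subpath crossing $u$. So its image has length at least $2\rho I_t(g;u,u')$. Integrating over $\zeta$, and then using \eqref{super} and \eqref{koz}, we obtain
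\begin{equation}\label{lower}
\rho^3I_t(g;u,u')\le A(g)\quad\text{and}\quad\log I_t(g;u,u)\le\htop(g).
\end{equation}

Fix a $\rho^3$-dense subset $\cU_t\subseteq T^1S$ with at most $C\rho^{-9}$ elements. For $u,w\in\cU_t$, we write $u\pitchfork w$ if their base points are at distance at most $\rho^2$, and $\angle(u,w)\ge\rho^{0.01}$. For every $w$, there is such a $u$. We let
$$X_t(g):=\max_{w,u'\in\cU_t}\ \min_{u\in\cU_t,\ u\pitchfork w}I_t(g;u,u').$$
One may think of $w$ as a stable direction at the entrance of a family of strips, and of $u'$ as an unstable direction at their exit. By \eqref{upper} and \eqref{lower},
\begin{equation}\label{XY}
\log X_t(g)\le y(g)+4t.
\end{equation}

\subsection{Hyperbolic vectors}

Fix a word of length $n\ge t/\eps$. For a tangent vector $v$ at $x$, we write $x_k:=g_kx$ and $v_k:=Dg_kv$. Let $w$ be a vector at $x$ independent from $v$, and let $\alpha_k:=\angle(v_k,w_k)$. Since area is preserved,
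\begin{equation}\label{area}
|v_k|\,|w_k|\sin\alpha_k\ \text{ does not depend on $k$.}
\end{equation}
In direct orthonormal frames whose first vectors are $v_k/|v_k|$, the matrix of $Df_{k+1}$ is $\left(\begin{smallmatrix}a&b\\0&1/a\end{smallmatrix}\right)$, with $a=|v_{k+1}|/|v_k|$ and $|b/a|\le\Lambda^2$. Hence $\cot\alpha_k\le a^{-2}\cot\alpha_{k+1}+\Lambda^2$, and for $j\le i$,
\begin{equation}\label{cot}
\cot\alpha_j\le\Lambda^2\sum_{k=j}^{i-1}\frac{|v_j|^2}{|v_k|^2}+\frac{|v_j|^2}{|v_i|^2}\cot\alpha_i.
\end{equation}

Let $d_j:=\min(j,n-j)$ and $\rho_j:=\rho e^{-\eps d_j}$. A unit vector $v$ is \emph{$t$-hyperbolic} if
$$|v_k|\ge\rho_j^{\kappa}\,e^{2\lambda(k-j)}|v_j|\qquad(0\le j\le k\le n).$$
We then let $v^+:=v_n/|v_n|$, we let $v^s$ be the unit vector at $x$ such that $(v_n,Dg_nv^s)$ is a direct orthogonal basis, and we let
$$R(v):=\{z\in S:\ |g_jz-x_j|\le\rho_j^{0.8}\text{ for all }0\le j\le n\}.$$

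\begin{lemma}\label{pesin}
Let $t$ be large, let $n\ge t/\eps$, and let $v$ be a $t$-hyperbolic vector at $x$.
\begin{enumerate}
\item[(a)] One has $\angle(v,v^s)\ge\rho^{3\kappa}$.
\item[(b)] Let $u\in T^1S$ be based within $2\rho^2$ of $x$, with $\angle(u,v^s)\ge\rho^{0.01}/2$, and let $u'\in T^1S$ be within $\rho^2$ of $v^+$. Then every path crossing $u$ has a subpath contained in $R(v)$, whose image under $g_n$ crosses $u'$.
\item[(c)] If $x'\ne x$ satisfies $\angle(x'-x,v)\le\rho^{1/2}$, and $|g_jx'-x_j|\le2\rho_j^{0.8}$ for all $j$, then $|x'-x|\le1/|v_n|$.
\end{enumerate}
\end{lemma}

Notice that if $w,u'\in\cU_t$ are within $\rho^3$ of $v^s$ and $v^+$ respectively, then (b) applies to every $u\pitchfork w$.

\begin{proof}
We construct Pesin charts. Let $\ell_j:=\rho_j^{-\kappa}$ and $w:=v^s$. By \eqref{cot} with $i=n$, we have $\cot\alpha_j\le C\ell_j^2$, so $\sin\alpha_j\ge\ell_j^{-3}$. This proves (a). By \eqref{area}, for $j\le k$,
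$$|w_k|/|w_j|\le\ell_je^{-2\lambda(k-j)}\ell_k^3\le\ell_j^4e^{-\lambda(k-j)}.$$
Let
$$\bar v_j:=\frac{v_j}{\min_{k\ge j}e^{-\lambda(k-j)}|v_k|},\qquad\bar w_j:=\frac{w_j}{\max_{k\ge j}e^{\lambda(k-j)}|w_k|}.$$
Then $1\le|\bar v_j|\le\ell_j$ and $\ell_j^{-4}\le|\bar w_j|\le1$. Moreover $Df_{j+1}\bar v_j=a_j\bar v_{j+1}$ and $Df_{j+1}\bar w_j=b_j\bar w_{j+1}$, with
$$a_j\ge e^\lambda,\qquad0<b_j\le e^{-\lambda},\qquad a_0\cdots a_{n-1}\ge|v_n|.$$
Equip $\mathbb R^2$ with the maximum norm. The map $E_j(\xi,\zeta):=\xi\bar v_j+\zeta\bar w_j$ satisfies $\|E_j\|\le2\ell_j$ and $\|E_j^{-1}\|\le\ell_j^7$. Let $\Phi_j:=\exp_{x_j}\circ E_j$ and $F_j:=\Phi_{j+1}^{-1}f_{j+1}\Phi_j$. For $z=(\xi,\zeta)$ with $|z|\le\rho_j^{1/2}$, Taylor's formula gives
\begin{equation}\label{taylor}
|F_j(z)-(a_j\xi,b_j\zeta)|\le C\ell_j^9|z|^2\le\rho_j^{-0.01}|z|^2.
\end{equation}

\smallskip
\noindent\emph{Proof of (b).} Let $B_j:=[-p_j,p_j]\times[-q_j,q_j]$, where
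$$p_j:=\rho_j^{1.6-0.7j/n},\qquad q_j:=\rho_j^{0.9+0.7j/n}.$$
Since $n\ge t/\eps$, the ratios $p_{j+1}/p_j$ and $q_{j+1}/q_j$ lie between $e^{-3\eps}=e^{-\lambda/2}$ and $e^{\lambda/2}$. On $B_j$, the error in \eqref{taylor} is at most $\rho_j^{1.79}\le\rho^{0.19}\min(p_j,q_j)$. So $F_j$ maps $B_j$ into $\{|\zeta|\le q_{j+1}\}$, and maps its sides $\{\xi=\pm p_j\}$ into $\{\pm\xi\ge p_{j+1}\}$. Therefore every path in $B_j$ joining these two sides has a subpath whose image does the same in $B_{j+1}$. Also, $\Phi_j(B_j)$ lies within $\rho_j^{0.8}$ of $x_j$. It remains to examine the two ends.

Let $\tilde e$ be the orthogonal projection of the direction of $u$ to $T_xS$. Its distance to $\mathbb Rv^s$ is at least $\rho^{0.01}/4$, so the first coordinate of $E_0^{-1}\tilde e$ has absolute value at least $\rho^{0.02}$. In the chart $\Phi_0$, the points of a path crossing $u$ have the form $aE_0^{-1}\tilde e+O(\rho^{1.4})$, with $|a|\le\rho$, and $a=\pm\rho$ at the endpoints. The path thus stays in $\{|\zeta|\le\rho^{0.9}\}$, and its endpoints lie on opposite sides of $\{|\xi|\le\rho^{1.6}\}$. So it has a subpath in $B_0$ joining the two sides.

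At the other end, $\Phi_n(\xi,\zeta)=x_n+\xi v^++O(\rho^{1.6})$ on $B_n$, and $p_n=\rho^{0.9}$. Hence every path in $B_n$ joining the two sides has a subpath whose image under $\Phi_n$ crosses $u'$.

\smallskip
\noindent\emph{Proof of (c).} Let $z_j=(\xi_j,\zeta_j):=\Phi_j^{-1}(g_jx')$, so that $|z_j|\le\rho_j^{0.7}$. The vector $\exp_x^{-1}x'$ makes an angle at most $2\rho^{1/2}$ with $v$, and $\ell_0^8\rho^{1/2}$ is small, so $|\zeta_0|\le|\xi_0|$. By \eqref{taylor} and induction, $|\zeta_j|\le|\xi_j|$ and $|\xi_{j+1}|\ge a_j(1-\rho_j^{0.6})|\xi_j|$ for all $j$. As $\sum_j\rho_j^{0.6}\le1/2$, we get $|\xi_n|\ge|v_n||\xi_0|/2$. Finally
$$|x'-x|\le2\ell_0|\xi_0|\le4\ell_0\rho^{0.7}/|v_n|\le1/|v_n|.\qedhere$$
\end{proof}

\subsection{A horseshoe theorem for regular words}

\begin{de}
Let $H\ge\chi$ and $m\ge0$. A word of length $n$ is \emph{$(H,m)$-regular} if for all $0\le k\le n$,
\begin{align*}
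y_{0,k}&\le m+\min\{(H+\eta)k,\ y_{0,n}-(H-\eta)(n-k)\},\\
y_{k,n}&\le m+\min\{(H+\eta)(n-k),\ y_{0,n}-(H-\eta)k\}.
\end{align*}
\end{de}

\begin{prop}\label{katok}
There exists $\beta>0$ such that for all large $t$ and all $H\ge\chi$, every $(H,\beta t)$-regular word of length $n\ge t/\eps$ satisfies
$$X_t(g_n)\ge\lfloor\rho^{20}Y(g_n)\rfloor.$$
\end{prop}

\begin{proof}
Let $B:=5\log\Lambda/\chi$, define $\beta$ by $4(B+3)\beta\log\Lambda=\kappa\chi/2$, and let $m:=\beta t$. Notice that $e^{-Bm}\ge\rho^\kappa$. Write $Y:=Y(g_n)$. We may assume that $Y\ge\rho^{-20}$. Let $\sigma:[0,1]\to S$ be a piece such that $g_n\sigma$ cannot be cut into fewer than $Y$ pieces, and let $L_j$ and $\cP_k$ be as in Lemma \ref{yomdin}. We have $1+L_j\le2Y_{0,j}$ and $H-\eta-\delta\ge3\chi/4$, so \eqref{renewal} and regularity give
\begin{equation}\label{count}
\#\cP_k\le Ce^m\min\big\{e^{(H+\eta)k},\ Ye^{-(H-\eta)(n-k)}\big\}.
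\end{equation}
We call \emph{mass} of a set of parameters the integral over this set of $W:=|(g_n\sigma)'|$.

\smallskip
\noindent\emph{Step 1: the total mass $L_n$ is at least $e^{-Bm}Y$.} The integer $Y$ is bounded by \eqref{renewal} with $k=n$. By regularity, the terms with $n-j\ge2m/\chi$ contribute at most $CYe^{-m/2}\le Y/2$. For the other terms we use $L_j\le\Lambda^{n-j}L_n$. This gives $Y\le C\Lambda^{4m/\chi}(1+L_n)$, and the claim follows since $Y\ge\rho^{-20}$ and $t$ is large.

\smallskip
\noindent\emph{Step 2: slow parameters have small mass.} For a multiple $k$ of $N$ in $[0,n]$, let
$$m_k:=\Big\lceil\frac2\chi\big((B+3)m+3\eta d_k\big)\Big\rceil,\qquad\theta_k:=\Lambda^{-2m_k}.$$
A parameter $\tau\in J\in\cP_k$ is \emph{slow at time $k$} if $|J|\,|(g_k\sigma)'(\tau)|<\theta_k$.

Fix $J\in\cP_k$, reparameterize it by $[0,1]$, and cut it into $\lceil\theta_k^{-1/(r-1)}\rceil$ equal parts. On each part, the derivative of the piece $g_k\sigma|_J$ is within $\theta_k$ of a polynomial $P$ of degree at most $r-2$. The set $\{|P|\le2\theta_k\}$ contains the slow parameters of that part, and has at most $r$ components. By the choice of $r$, the slow parameters of $J$ are therefore covered by at most $Ce^{\delta m_k}$ intervals $J'\subseteq J$ with $\len(g_k\sigma|_{J'})\le3\theta_k$.

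Assume first that $k':=k+m_k\le n$. Up to time $k'$, the images of the piece $g_k\sigma|_{J'}$ have length at most $3$. By Lemma \ref{yomdin}, the curve $g_{k'}\sigma|_{J'}$ can be cut into $Ce^{\delta m_k}$ pieces, so the mass of $J'$ is at most $Ce^{\delta m_k}Y_{k',n}$. We multiply the first bound in \eqref{count} by the second bound on $Y_{k',n}$ given by regularity, and the second by the first. This yields
$$\#\cP_k\cdot Y_{k',n}\le CYe^{2m+2\eta d_k-(H-\eta)m_k}.$$
Since $H-\eta-2\delta\ge\chi/2$, the mass of the parameters that are slow at time $k$ is at most
$$CYe^{2m+2\eta d_k-\chi m_k/2}\le CYe^{-(B+1)m-\eta d_k}.$$
If $k'>n$, the same bound holds, because each $J'$ then has mass at most $3\Lambda^{-m_k}\le3e^{-\chi m_k}$, and $\#\cP_k\le Ce^mY$.

Let $E$ be the set of parameters that are never slow, and are not endpoints of intervals of the subdivisions. Summing over $k$ and using Step 1, we find that $E$ has mass at least $e^{-Bm}Y/2$.

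\smallskip
\noindent\emph{Step 3: parameters in $E$ are hyperbolic.} Let $\tau\in E$. We have $|\sigma'(\tau)|\ge\theta_0\ge\rho^\kappa$. Let $v=v(\tau):=\sigma'(\tau)/|\sigma'(\tau)|$. Let $j\le k$ be multiples of $N$, and let $J_j\in\cP_j$ and $J_k\in\cP_k$ contain $\tau$. Then
$$|J_j|\,|(g_j\sigma)'(\tau)|\le1,\qquad|J_k|\,|(g_k\sigma)'(\tau)|\ge\theta_k,\qquad|J_j|\ge2^{(k-j)/N}|J_k|,$$
so that $|v_k|\ge\theta_ke^{3\lambda(k-j)}|v_j|$. The choices of $\beta$ and $\eta$ give $\theta_k\ge c\rho^{\kappa/2}e^{-\kappa\eps d_k}$. Rounding down to multiples of $N$ only costs a constant, so for arbitrary $j\le k$,
$$|v_k|/|v_j|\ge c\rho^{\kappa/2}e^{-\kappa\eps d_k}e^{3\lambda(k-j)}\ge\rho_j^\kappa e^{2\lambda(k-j)},$$
where we used $d_k\le d_j+(k-j)$. Hence $v(\tau)$ is $t$-hyperbolic.

\smallskip
\noindent\emph{Step 4: counting disjoint strips.} Partition $E$ into at most $C\rho^{-19}$ measurable classes, so that each class has diameter at most $\rho$, and on each class $v(\tau)^s$ and $v(\tau)^+$ stay within $\rho^3$ of fixed elements $w,u'\in\cU_t$. Some class $E'$ has mass at least $8\rho^{20}Y$.

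For $\tau,\tau'\in E'$, we have $\sigma(\tau')-\sigma(\tau)=(\tau'-\tau)(\sigma'(\tau)+O(\rho))$, and $|\sigma'(\tau)|\ge\rho^\kappa$. If $R(v(\tau))$ meets $R(v(\tau'))$, Lemma \ref{pesin}(c) therefore applies, and gives $|\tau'-\tau|\le2/W(\tau)$. Choose $\tau_1\in E'$ with $W(\tau_1)\ge\frac12\sup_{E'}W$, and remove from $E'$ the parameters within $2/W(\tau_1)$ of $\tau_1$. This removes a mass at most $8$. Repeating the operation with the remaining set, we find at least $\rho^{20}Y$ parameters $\tau_i$ whose sets $R(v(\tau_i))$ are pairwise disjoint. By Lemma \ref{pesin}(b), we have $I_t(g_n;u,u')\ge\rho^{20}Y$ for all $u\pitchfork w$.
\end{proof}

\section{Deviation estimates for random words}\label{sec-dev}

This section is devoted to the following estimate, from which we will deduce Hypothesis \textbf{(H2)}.

\begin{prop}\label{key}
There exists $C_2>0$ such that for all large $t$ and all $n\ge C_2t$,
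$$\PP\big[\log X_t(g_n)\ge y(g_n)-Ct\big]\ge1-Ce^{-c\sqrt t}.$$
\end{prop}

\subsection{Connecting two tubes}

\begin{prop}\label{connect}
There exists $C_1\ge1/\eps$ such that for all large $t$, all $n\ge C_1t$ and all $u,w\in\cU_t$, the following holds with probability at least $1-Ce^{-ct}$. One has $X_t(g_n)\ge1$, and there exists $u'\in\cU_t$ such that $u'\pitchfork w$ and $I_t(g_n;u,u')\ge1$.
\end{prop}

\begin{proof}
Write $u=(x,e)$ and $w=(x',e')$, and let $U,U'\subseteq S$ be the open balls of radius $\rho^2/2$ about $x$ and $x'$. For $z\in U$, let $v$ be the normalized orthogonal projection of $e$ to $T_zS$, and $v_k:=Dg_kv$. For $z'\in U'$, let $\omega_n$ be the normalized projection of $e'$ to $T_{z'}S$, and $\omega_k:=Dg_{k,n}^{-1}\omega_n$. Let $K:=5\log\Lambda/\lambda$ and $\nu:=\kappa/(K+4)$. We consider the following conditions on $z$ and on $z'$, for all $0\le j\le k\le n$:
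\begin{align}
|v_k|/|v_j|&\ge e^{2\lambda(k-j)-\nu(t+\eps j)},\label{fwd}\\
|\omega_j|/|\omega_k|&\ge e^{2\lambda(k-j)-\nu(t+\eps(n-k))}.\label{bwd}
\end{align}

\smallskip
\noindent\emph{Step 1: it is enough to find $z\in U$ satisfying \eqref{fwd}, such that $z':=g_nz$ lies in $U'$ and satisfies \eqref{bwd}.} Let $\alpha_k:=\angle(v_k,\omega_k)$, $i:=\lfloor n/2\rfloor$ and $l:=\lceil\nu(t+\eps n)/\lambda\rceil\le n-i$. Between times $i$ and $i+l$, the growth factor of $v$ exceeds that of $\omega$ by a factor at least $e^{4\lambda l-2\nu(t+\eps n)}>2$. If $\alpha_i$ were at most $\Lambda^{-2l}/2$, this factor would be at most $3/2$. So
$$\cot\alpha_i\le2\Lambda^{2l}\le e^{K\nu(t+\eps i)}.$$
For $j\le i$, Equations \eqref{cot} and \eqref{fwd} now give
$$\cot\alpha_j\le e^{2\nu(t+\eps j)}\big(C+e^{K\nu(t+\eps i)-4\lambda(i-j)}\big)\le Ce^{(K+2)\nu(t+\eps j)}.$$
Hence $\sin\alpha_j\ge\rho_j^{(K+3)\nu}$. Reversing time exchanges \eqref{fwd} and \eqref{bwd}, so this also holds for $j\ge n/2$.

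It follows that $v$ is $t$-hyperbolic. Indeed, for $j\le n/2$ the required inequality follows from \eqref{fwd}. For $n/2\le j\le k$, Equations \eqref{area} and \eqref{bwd} give
$$|v_k|/|v_j|\ge\sin\alpha_j\cdot|\omega_j|/|\omega_k|\ge\rho_j^\kappa e^{2\lambda(k-j)}.$$
By Lemma \ref{pesin}(b), we get $X_t(g_n)\ge1$. Let $u'\in\cU_t$ be within $\rho^3$ of $v^+$. Since $\alpha_n\ge\rho^\kappa$, we have $u'\pitchfork w$. Since $\angle(e,v)=O(\rho^2)$, parts (a) and (b) of Lemma \ref{pesin} show that $I_t(g_n;u,u')\ge1$.

\smallskip
\noindent\emph{Step 2: existence of $z$.} Let $p:=\lfloor\nu'n\rfloor$, for a small constant $\nu'\le1/4$. For $z\in U$, let $\Delta_{j,k}(z)$ be the logarithm of the quotient of the left side of \eqref{fwd} by its right side. Since $2\lambda\le\chi$, Lemma \ref{expansion}, applied conditionally on $\cA_j$, gives
\begin{equation}\label{margin}
\PP[\Delta_{j,k}(z)<1]\le Ce^{-s(\chi(k-j)+\nu t+\nu\eps j)}.
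\end{equation}
Let $\varphi_0(z):=(1-2|z-x|/\rho^2)_+$, and
$$\varphi(z):=\varphi_0(z)\cdot\min\Big(1,\ \min_{j\le k\le p}\Delta_{j,k}(z)_+\Big),$$
extended by $0$ outside $U$. Let $Z\subseteq U$ be the set where \eqref{fwd} fails for some pair with $k>p$. Every point of $\{\varphi>0\}\smallsetminus Z$ satisfies \eqref{fwd}. By \eqref{margin} and Fubini's theorem, $\EE\vol(Z)\le Ce^{-cp}$ and $\EE\int(\varphi_0-\varphi)\le Ce^{-ct}\int\varphi_0$. So $\int\varphi\ge c\rho^4$ with probability at least $1-Ce^{-ct}$. The function $\varphi\circ g_p^{-1}$ only depends on the first $p$ letters, and its Lipschitz norm is at most $\rho^{-2}e^{C(p+1)}$, by the chain rule.

Reversing time, we define a function $\psi$ and a set $Z'\subseteq U'$ with the same properties for \eqref{bwd}. The function $\psi\circ g_{n-p,n}$ only depends on the last $p$ letters. Let
$$\Theta:=\left|\int\varphi\cdot(\psi\circ g_n)-\int\varphi\int\psi\right|+\vol(Z)+\vol(Z').$$
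We apply Corollary \ref{mixing} to $\varphi\circ g_p^{-1}$, $\psi\circ g_{n-p,n}$ and $g_{p,n-p}$, conditionally on the outer letters. This gives
$$\EE\Theta\le C\rho^{-4}e^{Cp-cn}+Ce^{-cp}.$$
We choose $\nu'$ small, and then $C_1$ large, so that this is at most $\rho^{10}$. With probability at least $1-Ce^{-ct}$, we then have $\Theta\le\rho^9<\int\varphi\int\psi$. As $\varphi$ and $\psi$ take values in $[0,1]$, the set where $\varphi\cdot(\psi\circ g_n)>0$ has area larger than $\vol(Z)+\vol(Z')$. It therefore contains a point $z$ outside $Z\cup g_n^{-1}Z'$.
\end{proof}

\begin{cor}\label{glue}
For all large $t$, all $n\ge C_1t$ and all $g,g'\in G$, one has
$$\PP\big[X_t(g'g_ng)\ge X_t(g')X_t(g)\big]\ge1-Ce^{-ct}.$$
\end{cor}

\begin{proof}
Let $(w,u)$ and $(w',u')$ realize the maxima defining $X_t(g)$ and $X_t(g')$. With the required probability, there exists $u''\pitchfork w'$ with $I_t(g_n;u,u'')\ge1$. By \eqref{super}, the pair $(w,u')$ then gives the inequality.
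\end{proof}

We will apply this to random $g$ and $g'$ that are independent of the letters in between, and refer to it as \emph{gluing}. From now on we write $q:=\lceil C_1t\rceil$.

\subsection{Typical words carry large horseshoes}

We start with a lower bound that is only sharp on the exponential scale.

\begin{lemma}\label{growth}
For all large $t$ and all $n\in[t^2/2,t^2]$, one has $\log X_t(g_n)\ge(h-\eta/2)n$ with probability at least $1-Ce^{-ct}$.
\end{lemma}

\begin{proof}
Let $M:=Kq$, for a large fixed integer $K$. By Kingman's theorem, $\max_{j\le M}|y_{0,j}-hj|$ and $\max_{j\le M}|y_{M-j,M}-hj|$ are $o(t)$ in probability as $t\to+\infty$. So with probability tending to $1$, a word of length $M$ is $(h,\beta t)$-regular, and $y_{0,M}\ge hM-t$. By Proposition \ref{katok}, it then satisfies $\log X_t(g_M)\ge hM-22t$. Call such a word \emph{good}.

Place $k:=\lfloor n/(M+q)\rfloor$ blocks of length $M$ in $[0,n]$, the first starting at $0$ and the last ending at $n$, separated by gaps of length at least $q$. Here $ct\le k\le Ct$. By Hoeffding's inequality, Proposition \ref{connect} and Corollary \ref{glue}, the following hold with probability at least $1-Ce^{-ct}$: at least $(1-1/K)k$ blocks are good, all blocks satisfy $X_t\ge1$, and all successive gluings succeed. Then $\log X_t(g_n)\ge(1-1/K)k(hM-22t)$. This exceeds $(h-\eta/2)n$ if $K$, and then $t$, are large enough.
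\end{proof}

An interval $[a,b]\subseteq[0,n]$ with integer endpoints is \emph{optimal} if it maximizes $y_{a,b}-(h-\eta)(b-a)$ among all such intervals.

\begin{lemma}\label{optimal}
Fix integers $0\le a\le b\le n$.
\begin{enumerate}
\item[(a)] If $t$ is large and $b-a\ge q$, then
$$\PP\big[\,[a,b]\text{ is optimal and }\log X_t(g_{a,b})<y_{a,b}-21t\,\big]\le Ce^{-ct}.$$
\item[(b)] The interval $[a,b]$ is optimal with probability at most $Ce^{-c\sqrt{\max(a,n-b)}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Comparing an optimal interval with its initial and final subintervals gives the two inequalities of $(h,\beta t)$-regularity that involve $h-\eta$. By Lemma \ref{upperdev}, the two others hold outside an event of probability $Ce^{-ct}$. By Propositions \ref{katok} and \ref{connect}, outside another such event,
$$X_t(g_{a,b})\ge\max\big(1,\lfloor\rho^{20}Y_{a,b}\rfloor\big)\ge\rho^{21}Y_{a,b}.$$

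(b) We assume that $a\ge n-b$; the other case is identical, with the extension made on the right. We may assume that $a$ is large, and we take $t:=\sqrt a$. By Lemma \ref{growth}, outside an event of probability $Ce^{-ct}$,
$$\log X_t(g_{a-q})\ge(h-\eta/2)(a-q).$$
Suppose that $[a,b]$ is optimal. If $b-a\ge q$, we use (a), glue $g_{a-q}$ and $g_{a,b}$, and apply \eqref{XY}. Outside another event of probability $Ce^{-ct}$, we get
$$y_{0,b}\ge y_{a,b}+(h-\eta/2)a-Ct.$$
If $b-a<q$, the same inequality follows from \eqref{XY} alone, since $y_{a,b}\le Ct$ and $y_{0,b}\ge y_{0,a-q}-Ct$. But optimality gives $y_{0,b}\le y_{a,b}+(h-\eta)a$. Hence $\eta a/2\le C\sqrt a$, which is impossible for large $a$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Choose $C_2$ so that $n\ge5q+2t$. We apply Lemma \ref{optimal} with $[2q,n-2q]$ in place of $[0,n]$. Summing the bound in (b), we see that with probability at least $1-Ce^{-c\sqrt t}$, every optimal interval $[a,b]$ satisfies $a\le2q+t$ and $b\ge n-2q-t$. There are at most $(t+1)^2$ such pairs $(a,b)$, and they satisfy $b-a\ge q$.

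For each of these pairs, we apply (a), and we glue $g_{0,q}$, $g_{a,b}$ and $g_{n-q,n}$. By Proposition \ref{connect}, we may also assume that the two outer factors satisfy $X_t\ge1$. The total probability of failure is at most $C(t+1)^2e^{-ct}$. Taking for $[a,b]$ an optimal interval, we obtain
$$\log X_t(g_n)\ge y_{a,b}-21t\ge y_{0,n}-Ct.\qedhere$$
\end{proof}

\subsection{Tails of the Gromov product: Hypothesis \textbf{(H2)}}

\begin{cor}\label{H2}
For all $0\le a\le n$ and all $t\ge0$, one has
$$\PP[y_{0,a}+y_{a,n}-y_{0,n}\ge t]\le Ce^{-c\sqrt t}.$$
In particular, $y$ satisfies Hypothesis \textbf{(H2)}.
\end{cor}

\begin{proof}
The quantity under consideration is nonnegative. It is enough to bound it by $Ct$, with the stated probability, for large $t$. If $\min(a,n-a)\le C_2t+q$, this bound always holds. Otherwise, we apply Proposition \ref{key} to $g_{a-q}$ and $g_{a,n}$, and glue them. With probability at least $1-Ce^{-c\sqrt t}$, Equation \eqref{XY} gives
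$$y_{0,n}\ge\log X_t(g_n)-4t\ge y_{0,a-q}+y_{a,n}-Ct\ge y_{0,a}+y_{a,n}-Ct.\qedhere$$
\end{proof}

\section{Central limit theorems}\label{sec-end}

Theorem \ref{criterion} now applies to $y$. The constant $h$ that it provides is the one defined in Section \ref{sec-back}, since $\EE y_{0,n}=nh+O(1)$. Let $V$ be as in Corollary \ref{cor-clt}.

\subsection{Comparing entropy and lengths with the complexity}

\begin{prop}\label{compare}
Let $\gamma$ be a nonconstant smooth curve. For all $n\ge1$ and $t\ge0$, one has
\begin{align*}
\PP\big[|\htop(g_n)-y(g_n)|\ge t\big]&\le Ce^{-c\sqrt t},\\
\PP\big[|\log\len(g_n\gamma)-y(g_n)|\ge t\big]&\le C_\gamma e^{-c\sqrt t}.
\end{align*}
\end{prop}

\begin{proof}
We have $\htop(g_n)\le y(g_n)$ by \eqref{upper}, and $\len(g_n\gamma)\le C_\gamma Y(g_n)$ because $\gamma$ can be cut into finitely many pieces. It is enough to prove the reverse inequalities up to $Ct$, for $t$ large (depending on $\gamma$). They always hold if $n\le C_2t+q$, so we assume that $n>C_2t+q$.

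Let $(w,u)$ realize $X_t(g_{n-q})$. We apply Proposition \ref{connect} to the last $q$ letters, in order to close up this horseshoe. With probability at least $1-Ce^{-ct}$, there exists $u'\pitchfork w$ with $I_t(g_{n-q,n};u,u')\ge1$. Then $I_t(g_n;u',u')\ge X_t(g_{n-q})$ by \eqref{super}, so $\htop(g_n)\ge\log X_t(g_{n-q})$ by \eqref{lower}. Proposition \ref{key} gives the first estimate.

For the second, choose $u\in\cU_t$ within $\rho^3$ of the unit tangent vector of $\gamma$ at a fixed regular interior point. For large $t$, a subpath of $\gamma$ crosses $u$. Let $(w,u')$ realize $X_t(g_{q,n})$. Proposition \ref{connect}, applied to the first $q$ letters, shows that with probability at least $1-Ce^{-ct}$, one has $I_t(g_n;u,u')\ge X_t(g_{q,n})$. Then $\len(g_n\gamma)\ge2\rho X_t(g_{q,n})$, and we conclude again with Proposition \ref{key}.
\end{proof}

\subsection{Vanishing of the variance}

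\begin{prop}\label{variance}
If $V=0$, then every product $g$ of $k$ elements of $\cF$ satisfies $\htop(g)=kh$.
\end{prop}

\begin{proof}
Say that an interval $[a,b]$ is \emph{tight} if $|y_{a,b}-h(b-a)|\le C_0$. By Corollary \ref{cor-clt}, we can choose $C_0$ so that every interval is tight with probability at least $0.9$.

Let $H:=\lim_jy(g^j)/(jk)$, which exists by subadditivity. Let $n=jk$, with $j\to+\infty$. The periodic word of length $n$ representing $g^j$ satisfies $y_{a,b}=H(b-a)+o(n)$, uniformly in $a,b$. Since $y$ is bounded near the identity, this remains true on a neighborhood $\mathcal W$ of this word in $\cF^n$. The set $\mathcal W$ has positive probability.

Cut $[0,Mn]$ into $M$ blocks of length $n$. As $M\to+\infty$, the proportion of blocks in the middle third that carry a word of $\mathcal W$ converges in $L^2$ to the probability of $\mathcal W$. So for large $M$, there is a block $[a,b]$ in the middle third such that, conditionally on its word lying in $\mathcal W$, the interval $[0,Mn]$ is tight with probability at least $0.8$. We work under this conditioning, which does not affect the other letters.

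With positive probability, the intervals $[0,Mn]$, $[0,a]$ and $[b,Mn]$ are all tight. Subadditivity then gives $y_{a,b}\ge hn-3C_0$. Therefore $H\ge h\ge\chi$.

We can now choose $t\to+\infty$, with $t=o(n)$, such that all words of $\mathcal W$ are $(H,\beta t)$-regular. By Proposition \ref{katok}, they satisfy $\log X_t\ge Hn-o(n)$. For the periodic word itself, together with \eqref{koz}, \eqref{upper} and \eqref{lower}, this shows that $\htop(g)=kH$. Next, we apply Proposition \ref{key} to $g_{a-q}$ and $g_{b+q,Mn}$, and glue both to $g_{a,b}$. With probability $1-o(1)$, Equation \eqref{XY} gives
$$y_{0,Mn}\ge y_{0,a-q}+Hn+y_{b+q,Mn}-o(n).$$
With positive probability, the three intervals appearing here are also tight, so $hn\ge Hn-o(n)$. Hence $H=h$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorems \ref{main} and \ref{curves}]
By Proposition \ref{compare}, both $\htop(g_n)$ and $\log\len(g_n\gamma)$ stay at bounded $L^4$-distance from $y(g_n)$. The limit theorems follow from Corollary \ref{cor-clt}, and $h\ge\chi>0$. The tail estimate in Theorem \ref{curves} also follows from Proposition \ref{compare}.

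If $V=0$, then products of the same length have the same entropy, by Proposition \ref{variance}. Conversely, if they do, then $\htop(g_n)$ is deterministic, so its limit law is degenerate and $V=0$. Finally, Proposition \ref{variance} and $h>0$ show that $V>0$ as soon as some nonempty product of elements of $\cF$ has zero entropy. This covers the case where $\mu$ is symmetric, since the identity is then such a product.
\end{proof}

\end{document}
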